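\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prp}[equation]{Proposition}
\newtheorem{dfn}[equation]{Definition}

\newcommand{\kk}{\mathbf{k}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\mx}{\mathfrak{m}}
\newcommand{\px}{\mathfrak{p}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\Db}{\mathrm{D}^{\mathrm{b}}}
\newcommand{\Dsg}{\mathrm{D}_{\mathrm{sg}}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\lot}{\otimes^{\mathbf{L}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
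\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pic}{Pic}

\begin{document}
\title{Derived invariants and Fourier--Mukai partners of reduced curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that two reduced projective curves over an algebraically closed field are isomorphic as soon as their derived categories are equivalent. No assumption is made on the singularities or on the dualizing sheaf. Reducedness itself turns out not to be a derived invariant. For a reduced curve which is a local complete intersection we determine all Fourier--Mukai partners. They are obtained by flopping lines through points of embedding dimension three.
\end{abstract}
\maketitle
\tableofcontents

A smooth projective curve over an algebraically closed field is determined by its bounded derived category. In genus different from one this is a case of the theorem of Bondal and Orlov \cite{BO}, which Ballard extended to Gorenstein varieties with ample or anti-ample canonical bundle \cite{Ba}. Spence showed that integral curves are determined by their derived categories in characteristic zero \cite{Sp}. L\'opez Mart\'in and Tejero Prieto treated the reduced Kodaira curves \cite{LT}. Recently, Ito and Olander weakened the ampleness hypothesis considerably \cite{IO1,IO2}. For curves, the criterion of \cite{IO1} asks that the dualizing sheaf be invertible and of non-zero degree on every component.

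These results leave open whether an arbitrary reduced curve is determined by its derived category. They do not cover reducible curves which fail to be Gorenstein, nor most curves having a component on which the dualizing sheaf has degree zero. The second difficulty arises already for a semistable nodal curve of genus two with a rational bridge. The aim of this article is to answer the question for all reduced curves.

Our approach has a parallel in Gnedin's work on gentle orders \cite{Gn}. There, the objects on which the derived Nakayama functor is periodic form one half of a stable $t$-structure. Every derived equivalence between such orders has to preserve this structure, and invariants are extracted from its two halves. On a curve $X$ the derived Nakayama functor is $\nu=\omega_X\otimes^{\mathbf{L}}-$. We call a component \emph{neutral} if $X$ is Gorenstein along it and $\omega_X$ has degree zero on it. A \emph{cell} is either a connected component of the union of the neutral components, or a point outside this union. The behaviour of $\nu$ forces a derived equivalence to preserve the stable $t$-structure attached to each cell. Let $\overline X$ be the ringed space obtained by collapsing every cell to a point.

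\begin{introthm}[Theorem~\ref{thm:inv}]\label{thm:A}
Let $X$ be a reduced curve and $Y$ a projective scheme with $\Db(X)\simeq\Db(Y)$. Then $Y$ is a curve, and there is an isomorphism $\overline X\cong\overline Y$ under which corresponding cells contain the same number of components.
\end{introthm}

The cells of a reduced curve have a very rigid shape. This leads to the main result.

\begin{introthm}[Theorem~\ref{thm:torelli}]\label{thm:B}
Two reduced curves with equivalent bounded derived categories are isomorphic.
\end{introthm}

It is not enough to assume that one of the two curves is reduced. Let $\Sigma_X$ be the finite set of points of embedding dimension three which lie on neutral components of $X$. Each subset $S\subseteq\Sigma_X$ gives rise to a \emph{flop} $X^S$ of $X$, which has exactly $|S|$ non-reduced components.

\begin{introthm}[Proposition~\ref{prp:flop} and Theorem~\ref{thm:class}]\label{thm:C}
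For a reduced curve $X$ the following statements hold.
\begin{enumerate}
\item Every flop $X^S$ is derived equivalent to $X$.
\item If $X$ is a local complete intersection along its neutral components, then $S\mapsto X^S$ is a bijection from the subsets of $\Sigma_X$ modulo $\Aut X$ to the isomorphism classes of projective schemes derived equivalent to $X$.
\end{enumerate}
\end{introthm}

The second statement applies to every reduced curve in $\PP^3$, since Gorenstein rings of codimension two are complete intersections. It shows that a reduced curve with planar singularities, for instance a nodal curve, has no partner other than itself. On the other hand, four general concurrent lines in $\PP^3$ have exactly one further partner. It is the divisor $2E+F_1+F_2+F_3$ on the blow-up of $\PP^2$ in a point, where $E$ is the exceptional curve and the $F_i$ are distinct fibres. We do not determine the non-reduced partners of $X$ when a neutral component contains a point of embedding dimension at least four.

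Section~\ref{sec:prelim} gathers the facts on kernels and singularity categories which we need. The shape of cells is determined in Section~\ref{sec:cells}, and flops are constructed in Section~\ref{sec:flop}. Theorems~\ref{thm:A} and~\ref{thm:B} are proved in Section~\ref{sec:invar}. The proof of Theorem~\ref{thm:C} is completed in Section~\ref{sec:nonred}.

\section{Preliminaries on derived categories of curves}\label{sec:prelim}

\subsubsection*{Conventions on curves and categories}
We work over an algebraically closed field $\kk$ of any characteristic. Points are closed points unless they are called generic. A \emph{curve} is a connected projective scheme of pure dimension one without embedded points. A \emph{component} is an irreducible component with its reduced structure. It is a \emph{line} if it is isomorphic to $\PP^1$, and we call it \emph{non-reduced} if the curve is non-reduced at its generic point. A point is \emph{planar} if its embedding dimension is at most two. The letter $\ell$ denotes length.

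We write $\D(X)$ for the derived category of quasi-coherent sheaves, $\Db(X)$ for the bounded derived category of coherent sheaves, and $\Dsg(X)$ for the quotient of $\Db(X)$ by the perfect complexes. Functors are $\kk$-linear and exact.

\subsection{Kernels}\label{subsec:setup}
Let $X$ be a reduced curve and $Y$ a projective scheme with $\Db(X)\simeq\Db(Y)$. Let $p$ and $q$ be the projections of $X\times Y$.

The equivalence preserves perfect complexes \cite[Proposition~1.11]{Or1}. By \cite[Corollary~9.13]{LO} there is therefore an object $P\in\Db(X\times Y)$ such that
\[
\Phi=\RR q_*(P\lot p^*-)\colon\D(X)\longrightarrow\D(Y)
\]
restricts to an equivalence of perfect complexes. Since $\Phi$ preserves coproducts, it is an equivalence. It also preserves $\Db$, which consists of the objects $F$ such that $\bigoplus_i\Hom(G,F[i])$ is finite-dimensional for each perfect $G$, see \cite[Section~7]{Ro}.

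By To\"en's theorem \cite[Theorem~8.9]{To}, kernels on a product of separated schemes of finite type are the same as coproduct-preserving dg functors. So the kernel of an equivalence is invertible under convolution. In particular, the transpose of $P$ defines an equivalence $\D(Y)\to\D(X)$.

Let $T$ be the support of $P$. Its fibres over $x\in X$ and $y\in Y$ are the supports of the images of $\kk(x)$ and $\kk(y)$ under these two equivalences. As the images are indecomposable, both projections of $T$ are surjective with connected fibres.

\subsection{The derived Nakayama functor}
Let $\omega^\bullet$ denote the dualizing complex of a projective scheme. The next statement is the geometric form of the fact that derived equivalences commute with $\nu$, cf.~\cite{Gn}. The invariance of the Cohen--Macaulay and Gorenstein properties goes back to \cite{HLS}, and the comparison of degrees follows Kawamata \cite{Ka}.

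\begin{prp}\label{prp:nak}
In the setup above, the following statements hold.
\begin{enumerate}
\item\label{nak1} There is an isomorphism $P\lot p^*\omega_X^\bullet\cong P\lot q^*\omega_Y^\bullet$.
\item\label{nak2} For $(x,y)\in T$, the ring $\OO_{X,x}$ is Gorenstein if and only if $\OO_{Y,y}$ is.
\item\label{nak3} The scheme $Y$ has pure dimension one, has no embedded points, and is Gorenstein outside a finite set.
\item\label{nak4} Let $\Gamma\subseteq T$ be an integral curve such that $X$ is Gorenstein along $p(\Gamma)$. Then $p^*\omega_X$ and $q^*\omega_Y$ have the same degree on $\Gamma$.
\end{enumerate}
\end{prp}
\begin{proof}
By To\"en's theorem a kernel $K$ is determined by the dg bimodule $(G,G')\mapsto\RR\Hom(G',\Phi_K G)$ on perfect complexes. By Serre duality, the two kernels in \eqref{nak1} give the $\kk$-duals of $\RR\Hom(G,\Phi^{-1}G')$ and $\RR\Hom(\Phi G,G')$. These bimodules are quasi-isomorphic, which shows \eqref{nak1}.

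Take derived fibres of \eqref{nak1} at a point $(x,y)\in T$, and pass to the generating series of the dimensions of cohomology. The series of $P$ is a non-zero Laurent series, so it can be cancelled. The series of $\omega_X^\bullet$ is the Bass series $\sum_i\dim\Ext^i(\kk,\OO_{X,x})\,t^i$. Hence $\OO_{X,x}$ and $\OO_{Y,y}$ have the same Bass series. Its order is the depth, and it is a monomial with coefficient one exactly for Gorenstein rings. This gives \eqref{nak2} and shows that $Y$ has depth one at every point. Since the Cohen--Macaulay locus of $Y$ is open and dense, $Y$ has pure dimension one.

Let $y$ be a non-Gorenstein point. The fibre of $T$ over $y$ is connected and lies in the finite non-Gorenstein locus of $X$, so it is a single point. Distinct points $y$ give orthogonal objects of $\Db(X)$. But two non-zero bounded complexes supported at the same point are never orthogonal, since the top cohomology of one maps non-trivially to the bottom cohomology of the other. This proves \eqref{nak3}.

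The derived pull-back of $P$ to the normalization of $\Gamma$ has a cohomology sheaf $F$ of positive rank. By \eqref{nak1} and \eqref{nak2} we have $F\otimes p^*\omega_X\cong F\otimes q^*\omega_Y$. Comparing degrees yields \eqref{nak4}.
\end{proof}

\subsection{Stable $t$-structures from open subsets}
For an open immersion $j\colon U\to X$, the complexes supported on $X\setminus U$ and the image of $\RR j_*$ form a stable $t$-structure on $\D(X)$. We call open sets $U\subseteq X$ and $U'\subseteq Y$ \emph{matched} if $T\cap(U\times Y)=T\cap(X\times U')$. Restrictions of kernels of this kind are studied for smooth varieties in \cite{LOl}.

\begin{lem}\label{lem:match}
For matched open sets $U$ and $U'$ the following statements hold.
\begin{enumerate}
\item\label{m1} The functor $\Phi$ identifies the complexes supported on $X\setminus U$ with those supported on $Y\setminus U'$.
\item\label{m2} There is an isomorphism of algebras $H^0(U,\OO_X)\cong H^0(U',\OO_Y)$, compatible with restriction to smaller matched open sets.
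\item\label{m3} If $\omega_X$ is trivial on $U$, then $\omega_Y$ is trivial on $U'$.
\end{enumerate}
In particular, $Y$ is connected and hence a curve.
\end{lem}
\begin{proof}
Let $\Phi_U$ be the functor with kernel $P_U=P|_{U\times U'}$. By base change and the projection formula, $\Phi(G)|_{U'}\cong\Phi_U(G|_U)$ and $\Phi\circ\RR j_*\cong\RR j'_*\circ\Phi_U$. So $\Phi$ maps each half of the stable $t$-structure of $U$ into the corresponding half for $U'$. Being an equivalence, it maps each half onto the corresponding one. This proves \eqref{m1} and shows that $\Phi_U$ is an equivalence.

Thus $P_U$ is invertible under convolution. Therefore both maps in
\[
H^0(U,\OO_X)=\End(\OO_{\Delta_U})\longrightarrow\End(P_U)\longleftarrow\End(\OO_{\Delta_{U'}})=H^0(U',\OO_Y)
\]
are bijective, which gives \eqref{m2}. In \eqref{m3} we have $P_U\lot q^*\omega_Y\cong P_U$ by Proposition~\ref{prp:nak}. Convolution with the inverse of $P_U$ yields $\omega_Y|_{U'}\cong\OO_{U'}$.
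\end{proof}

\subsection{Support varieties}
Let $X$ be a reduced curve which is a local complete intersection along a closed subset $Z$. Let $\PP_Z$ be the disjoint union of the spaces $\PP^{c_x-1}$, where $x$ runs through the singular points of $X$ on $Z$ and $c_x+1$ is the embedding dimension at $x$.

\begin{thm}[Avramov--Buchweitz \cite{AB}]\label{thm:AB}
To each $G\in\Db(X)$ supported on $Z$ one can attach a closed subset $V(G)\subseteq\PP_Z$ with the following properties.
\begin{enumerate}
\item $V(G)$ is empty if and only if $G$ is perfect.
\item $\Hom(G,G'[i])=0$ for $i\gg0$ if and only if $V(G)\cap V(G')=\emptyset$.
\item If $V(G)$ is finite, then the dimensions of $\Hom(G,G[i])$ are bounded.
\end{enumerate}
\end{thm}

In \cite{AB} this is stated for modules over a local ring. The form above follows by passing to syzygies, because for $i\gg0$ the group $\Hom(G,G'[i])$ is the sum of the local Ext groups at the finitely many singular points. These local groups are killed by a fixed power of the maximal ideal, so their lengths and their numbers of generators have the same growth.

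\section{Neutral components of reduced curves}\label{sec:cells}

This section is independent of derived equivalences. We describe the cells of a reduced curve and recover the curve from its quotient by them.

\subsection{Cells and contractions}

\begin{dfn}
A component $C$ of a curve $X$ is \emph{neutral} if $X$ is Gorenstein at all points of $C$ and $\deg\omega_X|_C=0$. The \emph{cells} of $X$ are the connected components of the union $N_X$ of the neutral components, and the points outside $N_X$. We denote by $n(Z)\ge0$ the number of components in a cell $Z$. The space $\overline X$ is the set of cells with the quotient topology, ringed by the direct image of $\OO_X$.
\end{dfn}

A \emph{subcurve} $D\subseteq X$ is a union of components, with the scheme structure which has no embedded points and agrees generically with $X$. If $D^c$ is the complementary subcurve and $W=D\cap D^c$, then
\begin{equation}\label{eq:glue}
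\OO_X=\OO_D\times_{\OO_W}\OO_{D^c}.
\end{equation}
The ideal of $D^c$ in $X$ is $\mathcal{H}om(\OO_D,\OO_X)$, and it is also the ideal of $W$ in $D$. Assume that all components of $D$ are neutral. Then this ideal is $\omega_D\otimes\omega_X^{-1}$. Since $\chi(\omega_D)=-\chi(\OO_D)$, we obtain
\begin{equation}\label{eq:link}
\ell(W)=2\chi(\OO_D).
\end{equation}
In the same way, near $W$ the ideal of $W$ in $D^c$ is a canonical module of $D^c$.

Assume further that $D\ne X$ is connected and that $H^0(\OO_D)\to\OO_W$ is injective. Pinching $D^c$ along $W\to\Spec H^0(\OO_D)$ produces a curve $X_D$, see \cite{Fe}. By \eqref{eq:glue} there is a \emph{contraction} $\pi\colon X\to X_D$ of $D$ to a point $z$, with $\pi_*\OO_X=\OO_{X_D}$ and $R^1\pi_*\OO_X=H^1(\OO_D)$. If $B$ is the semilocal ring of $D^c$ at $W$, the local ring $(R,\mx)$ at $z$ is the preimage of $H^0(\OO_D)$ in $B$.

\begin{lem}\label{lem:crep}
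Assume also that $H^1(\OO_D)=0$ and that $\omega_X$ is trivial near $D$. Then $z$ is a singular Gorenstein point, $\ell(B/R)=\chi(\OO_D)$, and the cells of $X_D$ are the images of the cells of $X$.
\end{lem}
\begin{proof}
By \eqref{eq:link} we have $\ell(B/R)=2\chi(\OO_D)-h^0(\OO_D)=\chi(\OO_D)>0$, so $z$ is singular. Since $\RR\pi_*\OO_X=\OO_{X_D}$, duality gives $\RR\pi_*\omega_X=\omega_{X_D}$. Thus $\omega_{X_D}$ is trivial near $z$ and pulls back to $\omega_X$. So a component outside $D$ is neutral if and only if its image is.
\end{proof}

\subsection{Chains and stars}
Recall that a singular local ring $(R,\mx)$ of a curve satisfies $\Hom(\mx,R)=\End(\mx)$, and that it is Gorenstein if and only if $\ell(\End(\mx)/R)=1$. Suppose that $R=R_1\times_\kk R_2$ is a Gorenstein fibre product of local rings of curves. Then $\End(\mx)=\End(\mx_1)\times\End(\mx_2)$ must equal $R_1\times R_2$. So both factors are regular and $R$ is a node.

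A \emph{star} is the union of the $n$ coordinate lines through the origin of $\mathbb{A}^n\subset\PP^n$. The origin is its \emph{centre}.

\begin{prp}\label{prp:shape}
Let $X$ be a reduced curve and $D\neq X$ a connected subcurve whose components are neutral. Then $H^1(\OO_D)=0$, and one of the following cases occurs.
\begin{enumerate}
\item $D$ is a chain of lines, $X$ is nodal along $D$, and $W$ consists of one point on either end of the chain.
\item $D$ is a star, and $W\cong\Spec\kk[\varepsilon]/(\varepsilon^2)$ is a tangent vector at the centre all of whose coordinates are non-zero.
\end{enumerate}
Moreover, $\omega_X$ is trivial near $D$, the ring $B$ equals $\End(\mx)$, and $\OO_W=B/\mx$.
\end{prp}
\begin{proof}
Since $W\neq\emptyset$ and $h^0(\OO_D)=1$, equation \eqref{eq:link} forces $H^1(\OO_D)=0$ and $\ell(W)=2$. The same applies to each component of $D$, which therefore is a line meeting the rest of $X$ in length two. As $D$ has arithmetic genus zero, its singularities are unions of coordinate axes, and the incidence graph of its components and singular points is a tree.

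Suppose that $W$ is reduced. At each singular point of $X$ on $D$ the completed local ring is then a fibre product over $\kk$, hence a node. Each component of $D$ carries two nodes, and we are in the first case.

Suppose that $W$ is supported at a single point $x$. If some component of $D$ avoided $x$, then one at maximal distance from $x$ in the tree would meet the rest of $X$ in length one. So all components contain $x$, and $D$ is a star. If the coordinate of $W$ along a line $C\subseteq D$ were zero, then by \eqref{eq:glue} a local parameter of $C$ at $x$ would extend by zero to a function on $X$. Again $C$ would meet the rest of $X$ in length one. So we are in the second case.

The line bundle $\omega_X|_D$ is trivial, because it has degree zero on each line. The restriction to $W$ of a trivializing section extends to $D^c$ near $W$. By \eqref{eq:glue}, $\omega_X$ is trivial near $D$. Finally, $\mx$ is the ideal of $W$ in $B$. It is a canonical module of $B$, so its endomorphism ring is $B$.
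\end{proof}

In both cases, $D$ together with the embedding of $W$ is determined up to isomorphism by the abstract scheme $W$ and the number of components of $D$. In the second case, every permutation of the lines of $D$ is induced by an automorphism of $X$ which is the identity on $D^c$.

\begin{prp}\label{prp:recon}
Let $X$ and $Y$ be reduced curves with $X\ne N_X$. Every isomorphism $\overline X\cong\overline Y$ which preserves the numbers $n(Z)$ lifts to an isomorphism $X\cong Y$.
\end{prp}
\begin{proof}
The space $\overline X$ is the curve obtained by contracting all cells with $n(Z)>0$. By Proposition~\ref{prp:shape}, the subcurve $N_X^c$ is the finite $\overline X$-scheme obtained by replacing the local ring $R$ at each of these cells by $\End(\mx)$. The scheme $W$ is $\Spec\End(\mx)/\mx$. By \eqref{eq:glue}, $X$ arises from $N_X^c$ by gluing a chain or a star with $n(Z)$ components along each $W$. All these data depend only on $\overline X$ and the numbers $n(Z)$.
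\end{proof}

\subsection{Curves with a single cell}
The following list is due to Smyth \cite{Sm}. We include the short deduction from Proposition~\ref{prp:shape}.

\begin{prp}\label{prp:one}
Let $X=N_X$ be a reduced curve with $n$ components. Then $\omega_X$ is trivial. Either $X$ is a smooth curve of genus one, or it is one of two curves $I_n$ and $J_n$. The curve $I_n$ is nodal. The curve $J_n$ has exactly one singular point, which is not a node, and $\Aut J_n$ acts transitively on its components.
\end{prp}
\begin{proof}
By \eqref{eq:link} we have $\chi(\OO_X)=0$, so $\omega_X$ has a non-zero section. On each component this section vanishes identically or nowhere. As $X$ is connected, it vanishes nowhere. If $n=1$, then $X$ is smooth, the nodal cubic $I_1$ or the cuspidal cubic $J_1$.

Let $n\geq2$ and let $C$ be any component. It is a line meeting $C^c$ in length two. Each connected component of $C^c$ meets $C$ in length two as well, so $C^c$ is connected. By Proposition~\ref{prp:shape}, $X$ is glued from $C$ and a chain or a star with $n-1$ components. In either case the pair $(X,C)$ is unique up to isomorphism.
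\end{proof}

\section{Flops of neutral lines}\label{sec:flop}

We now describe the contraction of a single neutral line by equations, and construct a second curve over the same contraction. The mechanism is that of Van den Bergh for threefold flops \cite{VdB}. For a coherent sheaf $M$ we write $\PP(M)=\Proj\Sym M$, and $M^\vee$ for its dual.

\begin{lem}\label{lem:tilt}
Let $R$ be the local ring of a reduced curve, and $M$ a fractional ideal of full rank which is minimally generated by two elements. Then $\pi\colon\PP(M)\to\Spec R$ has no embedded points, and
\[
\RR\pi_*\OO=R,\qquad\RR\pi_*\OO(1)=M,\qquad\RR\pi_*\OO(-1)=M^\vee.
\]
\end{lem}
\begin{proof}
The relations between generators $a,b$ of $M$ are the pairs $(\lambda b,-\lambda a)$ with $\lambda\in M^\vee$. On $\PP^1_R$, with coordinates $s$ and $t$, this gives an exact sequence
\[
0\longrightarrow M^\vee\otimes\OO(-1)\xrightarrow{\ bs-at\ }\OO\longrightarrow\OO_{\PP(M)}\longrightarrow0.
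\]
The first map is injective since it is generically injective and its source is torsion-free. The first two terms have depth two along the closed fibre, so the last has positive depth. The formulas follow by twisting and taking cohomology.
\end{proof}

\begin{lem}\label{lem:line}
Let $C\neq X$ be a neutral component of a reduced curve $X$. Let $(R,\mx)$ be the local ring of $X_C$ at the image of $C$, and regard $\mx$ as an ideal sheaf on $X_C$.
\begin{enumerate}
\item\label{l1} There is an isomorphism $X\cong\PP(\mx^\vee)$ over $X_C$.
\item\label{l2} $X$ is a local complete intersection along $C$ if and only if $R$ is planar.
\item\label{l3} Let $R$ be planar of multiplicity $e$. Then $X$ has embedding dimension at most three along $C$, and the value three occurs if and only if $e\ge3$. The curve $\PP(\mx)$ contains the exceptional line with multiplicity $e-1$.
\end{enumerate}
\end{lem}
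\begin{proof}
We have $\mx^\vee=B=R+R\theta$ for some $\theta$, and the ideal of $\PP(\mx^\vee)$ in the chart $s=1$ is $\mx\,(t-\theta)$. At the generic point of the closed fibre, the monic polynomial $t-\theta$ is a unit over $B$. Hence $\PP(\mx^\vee)$ is reduced there, and so everywhere. It is the union of a line and the graph $\Spec B$ of $\theta$. Since $\pi_*\OO=R$, the two parts meet along $\Spec B/\mx$. By Proposition~\ref{prp:shape}, $X$ is glued in the same way. This proves \eqref{l1}.

Let $R$ be planar, with completion $\kk[[a,b]]/(f)$. Write $f=ua+vb$ with $u,v\in(a,b)^{e-1}$. Over $\kk[[a,b]]$, the module $\mx$ is presented by $\left(\begin{smallmatrix}b&u\\-a&v\end{smallmatrix}\right)$ and $\mx^\vee$ by its transpose. Inside $\Spec\kk[[a,b]]\times\PP^1$ we obtain
\[
\PP(\mx)=\{bs-at=us+vt=0\},\qquad\PP(\mx^\vee)=\{bs+ut=vt-as=0\}.
\]
Thus $X$ is a complete intersection in a regular threefold near $C$. If $e\geq3$, the linear parts in $a,b$ of both its equations vanish at $s=0$. Conversely, if they both vanish at some point, then $f$ has no quadratic part. The scheme $\PP(\mx)$ lies on the blow-up of the plane, where it is the total transform of $f$ minus the exceptional line. This proves \eqref{l3} and one half of \eqref{l2}.

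Now let $X$ be a local complete intersection along $C$. If $W$ is reduced, then $R$ is a node. Otherwise $W$ is supported at one point $x$. Embed $X$ near $x$ into a smooth variety of dimension $c+1$, and write $c$ equations of $X$ in terms of $c$ equations of $C$ by means of a square matrix $A$. By linkage \cite{PS}, the subcurve $C^c$ is cut out in $X$ by $\det A$. So $\det A$ vanishes on $C$ to order $\ell(W)=2$. If $\px$ is the ideal of $C$ in $\OO_{X,x}$, then $\px/\px^2$ is the cokernel of $A|_C$ and has length two. By \eqref{eq:glue}, $\px$ is identified with $\mx$, compatibly with products. Hence $\ell(\mx/\mx^2)=2$.
\end{proof}

Let $\Sigma_X$ be the set of points of $N_X$ at which the reduced curve $X$ has embedding dimension three. At such a point $x$ the curve is Gorenstein of codimension two, hence a complete intersection. By Propositions~\ref{prp:shape} and~\ref{prp:one}, $x$ is the only singular point of its cell, and it lies on a neutral line $C_x\ne X$. Any two choices of $C_x$ differ by an automorphism of $X$ which is the identity outside the cell.

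\begin{dfn}
For $S\subseteq\Sigma_X$ let $X_S$ be the contraction of the lines $C_x$ with $x\in S$, and let $\mx_S$ be the ideal sheaf of their images. The \emph{flop} of $X$ at $S$ is $X^S=\PP(\mx_S)$.
\end{dfn}

By Lemma~\ref{lem:line}, the images of the lines $C_x$ are planar points of multiplicity at least three. The non-reduced components of $X^S$ are exactly the lines over these points.

\begin{prp}\label{prp:flop}
For every $S\subseteq\Sigma_X$ there is an equivalence $\Db(X)\simeq\Db(X^S)$.
\end{prp}
\begin{proof}
Let $M$ be $\mx_S$ or $\mx_S^\vee$. By Lemma~\ref{lem:tilt}, the map $\pi\colon\PP(M)\to X_S$ has fibres of dimension at most one, and $\RR\pi_*\OO=\OO$ and $R^1\pi_*\OO(-1)=0$. Under these conditions $\OO\oplus\OO(1)$ is a relative tilting bundle. By \cite[Section~3]{VdB}, the category $\Db(\PP(M))$ is therefore equivalent to the bounded derived category of coherent modules over
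\[
\pi_*\mathcal{E}nd(\OO\oplus\OO(1))=\begin{pmatrix}\OO&M^\vee\\M&\OO\end{pmatrix}.
\]
This sheaf is torsion-free, so its product is the matrix product. Interchanging the two indices identifies the algebras for $\mx_S$ and $\mx_S^\vee$. Finally, $\PP(\mx_S^\vee)\cong X$ by Lemma~\ref{lem:line}.
\end{proof}

\section{Invariants of derived equivalent curves}\label{sec:invar}

We return to the setup of Subsection~\ref{subsec:setup}. So $X$ is a reduced curve, $Y$ is a curve, and $T\subseteq X\times Y$ is the support of the kernel of $\Phi$.

\subsection{The correspondence of cells}

\begin{prp}\label{prp:cells}
There is a bijection $Z\mapsto Z'$ between the cells of $X$ and of $Y$ such that $T\subseteq\bigcup_Z Z\times Z'$.
\end{prp}
\begin{proof}
Let $Z$ be a cell of $X$. The set $T\cap(Z\times Y)$ is connected, since it maps properly onto $Z$ with connected fibres. Its image in $Y$ is therefore a point or a connected union of components.

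In the second case, each of these components is $q(\Gamma)$ for an integral curve $\Gamma\subseteq T$ with $p(\Gamma)\subseteq Z$. If $Z$ were a non-Gorenstein point, then $Y$ would be non-Gorenstein along $q(\Gamma)$, contrary to Proposition~\ref{prp:nak}\,\eqref{nak3}. So $X$ is Gorenstein along $Z$, and $p^*\omega_X$ has degree zero on $\Gamma$. By Proposition~\ref{prp:nak}\,\eqref{nak2} and \eqref{nak4}, the component $q(\Gamma)$ is neutral.

In both cases the image lies in a single cell $Z'$. The same argument applies with $X$ and $Y$ interchanged. The two resulting maps on cells are mutually inverse because $T$ surjects onto both factors.
\end{proof}

\begin{thm}\label{thm:inv}
The bijection $Z\mapsto Z'$ underlies an isomorphism $\overline X\cong\overline Y$ of ringed spaces over $\kk$, and $n(Z)=n(Z')$ for every cell $Z$.
\end{thm}
\begin{proof}
Since $p$ and $q$ are proper, a union of cells of $X$ is closed if and only if the corresponding union in $Y$ is closed. So the bijection is a homeomorphism. The preimages of corresponding open sets are matched, and Lemma~\ref{lem:match}\,\eqref{m2} identifies the structure sheaves.

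By Lemma~\ref{lem:match}\,\eqref{m1}, $\Phi$ identifies the objects of $\Db$ supported on $Z$ with those supported on $Z'$. Consider the Grothendieck group of these objects modulo the kernel of the Euler pairing with perfect complexes. It is generated by the class of a point and the structure sheaves of the components in $Z$. These classes are independent, as one sees by pairing with $\OO$ and with Cartier divisors supported at a general point of each component. So the group has rank $n(Z)+1$. The same count holds on $Y$.
\end{proof}

\subsection{Reconstruction}

\begin{thm}\label{thm:torelli}
If $X$ and $Y$ are reduced curves with $\Db(X)\simeq\Db(Y)$, then $X\cong Y$.
\end{thm}
\begin{proof}
If $X\ne N_X$, this follows from Theorem~\ref{thm:inv} and Proposition~\ref{prp:recon}.

Let $X=N_X$. Then $Y=N_Y$, both curves have the same number $n$ of components, and $\Dsg(X)\simeq\Dsg(Y)$. If these categories vanish, both curves are smooth of genus one, and the claim is well known, see \cite{AKW}. By Proposition~\ref{prp:one} it remains to distinguish $\Dsg(I_n)$ from $\Dsg(J_n)$.

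The singularity category of a reduced Gorenstein curve embeds fully faithfully into the product of the stable categories of maximal Cohen--Macaulay modules over its completed local rings \cite{Bu,Or2}. For a node, this stable category is additively generated by the two branches. They have stable endomorphism ring $\kk$ and no stable maps to each other. So all endomorphism rings in $\Dsg(I_n)$ are semisimple.

Let $(R,\mx)$ be the completed local ring at the singular point of $J_n$, and $B=\End(\mx)$. The stable endomorphism ring of $\mx$ is $B/\mx\mx^\vee=B/\mx$, which has length two. If it were $\kk\times\kk$, then $R$ would be a fibre product over $\kk$ and hence a node. So the ideal sheaf of this point has a non-semisimple endomorphism ring in $\Dsg(J_n)$.
\end{proof}

\section{Non-reduced partners}\label{sec:nonred}

In this section, $X$ is a reduced curve which is a local complete intersection along $N_X$, and $Y$ is derived equivalent to $X$. By Theorem~\ref{thm:inv}, $Y$ is reduced outside $N_Y$. We study a non-reduced component $E$ of $Y$. Let $Z'$ be its cell, and $Z$ the corresponding cell of $X$.

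\subsection{The singularities along a non-reduced component}

\begin{lem}\label{lem:planar}
The cell $Z$ contains a point of $\Sigma_X$. Moreover, $E$ is the only non-reduced component in $Z'$, and $Y$ is planar at every point of $E$.
\end{lem}
\begin{proof}
For a singular point $y$ of $Y$ on $Z'$ set $V_y=V(\Phi^{-1}\kk(y))\subseteq\PP_Z$. By Theorem~\ref{thm:AB} these sets are non-empty and pairwise disjoint. All points of $E$ are singular, so $\PP_Z$ is infinite. Thus $X$ has a non-planar point on $Z$. By Lemma~\ref{lem:line} it lies in $\Sigma_X$, and $\PP_Z=\PP^1$.

Each $V_y$ is a proper closed subset of $\PP^1$, hence finite. So the Betti numbers of the residue field of $\OO_{Y,y}$ are bounded. This forces $\OO_{Y,y}$ to be a hypersurface \cite[Section~8]{Av}, that is, planar.

The sheaf $\OO_E$ has infinite projective dimension at the generic point of $E$, and hence at every $y\in E$. So $V(\Phi^{-1}\OO_E)$ meets infinitely many of the sets $V_y$ and must be all of $\PP^1$. It then meets every $V_y$. Therefore every singular point of $Y$ on $Z'$ lies on $E$.
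\end{proof}

Let $D\subseteq Y$ be the subcurve supported on $E$, let $\mu\geq2$ be its multiplicity, and let $I$ be the ideal sheaf of $E$ in $Y$. Since $X$ is reducible, so is $Y$ by Theorem~\ref{thm:inv}. In particular $D\ne Y$.

\begin{lem}\label{lem:contr}
The component $E$ is a line, and $D$ can be contracted as in Lemma~\ref{lem:crep}. The image of $D$ is not a node. The sheaf $I/I^2$ is a line bundle on $E$, and its degree $\kappa$ satisfies
\begin{equation}\label{eq:c}
c:=\ell(E\cap D^c)=(\mu-1)\kappa+2.
\end{equation}
\end{lem}
\begin{proof}
By Propositions~\ref{prp:shape} and~\ref{prp:one}, $\omega_X$ is trivial on an open set $U\supseteq Z$. We may take $U$ to be a union of cells. By Lemma~\ref{lem:match}, $\omega_Y$ is trivial on the matched open set $U'$, and the ring $H^0(U',\OO_Y)$ is reduced.

A function on $U'$ supported on $E$ is constant on $E$ and vanishes where $E$ meets $D^c$. So it is nilpotent, and hence zero. This shows that $H^0(\OO_D)\to\OO_W$ is injective, where $W=D\cap D^c$. It also shows that $\Hom(\OO_D,\omega_Y)=\Hom(\OO_E,\omega_Y)=0$. By duality, $H^1(\OO_D)=H^1(\OO_E)=0$. Thus $E$ is a line and Lemma~\ref{lem:crep} applies.

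At a point of $E$, the curve $Y$ is given in a formal plane by an equation $g^\mu h=0$. Here $g$ defines the smooth curve $E$ and $h$ defines $D^c$. Hence $I^j/I^{j+1}\cong\OO_E(j\kappa)$ for $j<\mu$, and $\ell(W)=\mu c$. Now \eqref{eq:link} reads $\mu c=2\sum_{j<\mu}(j\kappa+1)$, which is \eqref{eq:c}.

Suppose that the image of $D$ is a node. Then its proper overring $B$ is the normalization. So $W$ is supported at two points and $\chi(\OO_D)=\ell(B/R)=1$. This gives $\ell(W)=2$, whereas $W$ has length at least $\mu$ at each of its points.
\end{proof}

\begin{lem}\label{lem:blow}
Let $(R,\mx)$ be the local ring of $Y_D$ at the image of $D$. If $R$ is planar of multiplicity $e\geq3$, then $Y\cong\PP(\mx)$ over $Y_D$.
\end{lem}
\begin{proof}
We first show that $\kappa=1$. Recall that $e\leq\ell(B/aB)$ for each non-zero divisor $a\in\mx$. Since $c\geq1$, equation \eqref{eq:c} gives $\kappa\geq-1$. If $\kappa=-1$, then $\mu=2$ and $c=1$. The ideal of $W$ in $B$ is then principal of colength two and is contained in $\mx$. So $e\leq2$, which is excluded.

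Thus $\kappa\geq0$. Then $H^1(I^j/I^{j+1})=0$ for $j<\mu$, so $R$ surjects onto $H^0(\OO_Y/I^2)$. Hence $\mx/\mx^2$ surjects onto $H^0(\OO_E(\kappa))$, and $\kappa\leq1$ because $R$ is planar. These sections generate $I/I^2$, so $\mx\OO_Y=I$ by Nakayama's lemma. In particular $\mx B$ is principal and $e=\ell(B/\mx B)=c$. As $e\geq3$, equation \eqref{eq:c} gives $\kappa=1$ and $e=\mu+1$.

The annihilator $\mathcal{A}$ of $I$ is locally generated by $g^{\mu-1}h$. It has square zero, it is contained in $I$, and $\mathcal{A}\cong\omega_E\otimes\omega_Y^{-1}\cong\OO_E(-2)$. The sheaf $I$ is a line bundle on the subscheme defined by $\mathcal{A}$. Since $H^2(Y,\mathcal{A})=0$, it lifts to a line bundle $\LL$ on $Y$, which has degree one on $E$. We obtain an exact sequence
\[
0\longrightarrow\OO_E(-1)\longrightarrow\LL\longrightarrow I\longrightarrow0.
\]
Hence $\pi_*\LL=\pi_*I=\mx$. The map $\pi^*\mx\to\LL$ is surjective, because $\mx$ generates $I$ and the kernel $\OO_E(-1)$ lies in $I\LL$.

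This defines a morphism $Y\to\PP(\mx)$ over $Y_D$ which is an isomorphism away from $E$. It maps the scheme-theoretic fibre $E$ isomorphically onto the fibre of $\PP(\mx)$, so it is a closed immersion. Both curves have no embedded points. Both have multiplicity $\mu=e-1$ along the fibre, by Lemma~\ref{lem:line}\,\eqref{l3}. So they coincide.
\end{proof}

\subsection{The list of partners}

\begin{thm}\label{thm:class}
Let $X$ be a reduced curve which is a local complete intersection along $N_X$. Every projective scheme $Y$ with $\Db(Y)\simeq\Db(X)$ is isomorphic to $X^S$ for some $S\subseteq\Sigma_X$. Moreover, $X^S\cong X^{S'}$ if and only if an automorphism of $X$ maps $S$ onto $S'$.
\end{thm}
\begin{proof}
If $Y$ is reduced, then $Y\cong X=X^\emptyset$ by Theorem~\ref{thm:torelli}. Otherwise, by Lemma~\ref{lem:planar}, the non-reduced components of $Y$ lie in distinct cells and determine a subset $S\subseteq\Sigma_X$. Let $Y_0$ be the reduced curve obtained by contracting all of them as in Lemma~\ref{lem:contr}. Mark the images of the contracted curves on $Y_0$ and on $X_S$. By Lemma~\ref{lem:crep} the marked points are singular. By the same lemma and Theorem~\ref{thm:inv}, there is an isomorphism $\overline{X_S}\cong\overline{Y_0}$ which preserves the numbers of components in the cells.

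If $X\neq N_X$, it lifts to an isomorphism $X_S\cong Y_0$ by Proposition~\ref{prp:recon}. Each marked point of $X_S$ is the only singular point of its cell, so the marked points correspond. If $X=N_X$ has $n$ components, then $X_S$ and $Y_0$ consist of one cell with $n-1$ components. Each has a singular point which is not a node. So both are isomorphic to $J_{n-1}$ by Proposition~\ref{prp:one}, and again the marked points correspond.

In either case the marked points of $Y_0$ are planar of multiplicity at least three. Applying Lemma~\ref{lem:blow} at each of them gives $Y\cong\PP(\mx_S)=X^S$.

An isomorphism $X^S\cong X^{S'}$ preserves the non-reduced components. So it descends to an isomorphism $X_S\cong X_{S'}$ of marked curves. By Lemma~\ref{lem:line}\,\eqref{l1}, this lifts to an automorphism of $X$ which maps the lines $C_x$ with $x\in S$ to those with $x\in S'$. It therefore maps $S$ onto $S'$. The converse holds because $X^S$ does not depend on the choice of the lines $C_x$.
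\end{proof}

\end{document}
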